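\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{emptythm}{}[section]

\newcommand{\too}{\longrightarrow}
\newcommand{\gk}{\mathrm{k}_{0}}
\newcommand{\Fields}{\mathfrak{F}}
\newcommand{\CM}{\mathrm{M}}
\newcommand{\HM}{\mathrm{H}}
\newcommand{\MK}{\mathrm{K}^{M}}
\newcommand{\MWK}{\mathrm{K}^{\mathrm{MW}}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\FdI}{\mathrm{I}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\khar}{char}

\begin{document}

\title[A short proof of the splitting principle]
{A short proof of the splitting principle for cohomological invariants of reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 19D45; Secondary: 20G10, 20F55}
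\keywords{Reflection groups, cycle modules, cohomological invariants}

\begin{abstract}
Gille and Hirsch proved Serre's splitting principle for invariants with values in a
cycle module, for all finite orthogonal reflection groups of order prime to the
characteristic. We give a short proof of their theorem. Hilbert's Theorem~90 and
a Gauss valuation replace the specialization theorem for torsors, and the only result
quoted about reflection groups is Chevalley's theorem. The proof also covers Witt and
Milnor-Witt $K$-theory invariants.
\end{abstract}

\maketitle

\section{Introduction}
\label{IntroSect}

\noindent
Fix a field~$\gk$ and write~$\Fields_{\gk}$ for the category of its finitely generated
extensions. Given a finite group~$G$ and one of Rost's cycle modules~$\CM_{\ast}$
over~$\gk$, a natural transformation
$$
a\, :\;\HM^{1}(\, -\, ,G)\,\too\,\CM_{n}(\, -\, )
$$
on this category is called, after Serre~\cite{GMS}, a {\it cohomological invariant}
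of~$G$. One usually begins the search for all such invariants by showing that they
are detected on small subgroups. For reflection groups this is the {\it splitting
principle}. Suppose that $\khar\gk\neq 2$, and let~$(V,b)$ be a finite dimensional
regular symmetric bilinear space over~$\gk$.

\medbreak

\noindent
{\bf Theorem} (Gille and Hirsch~\cite[Thm.\ 4.6]{GH}){\bf .}
{\it
Let $W\subset\Orth(V,b)$ be a finite group generated by reflections, with~$|W|$
invertible in~$\gk$. A cohomological invariant of~$W$ with values in a cycle module
over~$\gk$ vanishes if and only if it vanishes on every elementary abelian
$2$-subgroup generated by reflections.
}

\medbreak

Our purpose is to give a simpler proof. We keep Serre's plan: evaluate~$a$ at the
generic extension $\gk(V)\supset\gk(V)^{W}$, show that the value~$\xi$ has no residues
on the affine space~$V/W$, and deduce first $\xi=0$ and then $a=0$. In~\cite{GH} the
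passage from $\xi=0$ to $a=0$ and the vanishing of the residues outside the
discriminant both rest on a specialization theorem~\cite[Thm.\ 3.5]{GH}, valid for all
linear algebraic groups. Its proof uses henselization, Cohen's structure theorem,
excellence and the approximation property, lifting of torsors over henselian rings,
and a limit theorem for non abelian \'etale cohomology.

\smallbreak

We avoid all of this by enlarging fields instead of specializing. The torsor defined
by a Galois extension $E\supset E^{H}$ with group $H\subseteq W$ becomes isomorphic to
the generic one over~$E(V)^{H}$, and this field is purely transcendental over~$E^{H}$.
Hence~$\xi$ determines~$a$. The same comparison kills the residues outside the
discriminant, because the Gauss extension to~$E(V)$ of a valuation of~$E$ is trivial
on~$\gk(V)$. Only torsors over fields occur, and no coefficient field has to be chosen.

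\smallbreak

The group theory becomes shorter too. We run the induction over the finite orthogonal
groups with a polynomial ring of invariants. We then need neither a root system, nor
the locus where~$W$ acts freely, nor the fact that stabilizers are generated by
reflections, and the induction step has a single case. Beyond elementary algebra the
proof quotes two axioms and the homotopy property of cycle modules, the basic property
of decomposition groups, and Chevalley's theorem. The hypothesis on~$|W|$ enters only
through the last of these. We also answer a question of~\cite{GH} on pseudo-reflection
groups in the negative, see Remark~\ref{Remarks}~(ii).

\medbreak

Serre proved the principle for symmetric groups and announced it for Weyl
groups~\cite[Part I, 24.9 and 25.15]{GMS}. Ducoat~\cite{Du} treated Galois cohomology
invariants of Coxeter groups in characteristic zero, and Serre~\cite{Se} and
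Hirsch~\cite{Hi} used the principle to compute the invariants of Weyl groups. From
Serre, Ducoat, and Gille and Hirsch we take, besides the plan above, the passage to the
stabilizer of a reflecting hyperplane and the device of fixing one component of a
torsor in the induction, see~\cite[4.8 and 4.9]{GH}. The rationality of~$E(V)^{H}$ is
the classical no-name lemma. The comparison of two pull-backs of a generic class goes
back to Totaro~\cite[Part I, App.\ C]{GMS} and underlies the balanced elements of
Blinstein and Merkurjev~\cite{BM,Me}; see also Kahn and Nguyen~\cite{KN}.
Theorem~\ref{GenericThm} is an elementary form of this idea for finite groups, and we
do not claim the idea as new. Lemma~\ref{StabLem}~(ii) is a known result of Steinberg,
Serre and Nakajima, see~\cite{Ke}; we include its short local proof.

\medbreak

Section~\ref{PrelimSect} collects the standard facts we use. Section~\ref{InvSect}
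treats an arbitrary finite linear group, and Section~\ref{SplitSect} proves the theorem.
Section~\ref{WittSect} deals with Witt and Milnor-Witt $K$-theory invariants.

\begin{emptythm}
\label{Notations}
{\bf Notations.}
Unless stated otherwise, fields and their homomorphisms belong to~$\Fields_{\gk}$. The
image of an element~$x$ under extension of scalars to~$F$ is written~$x_{F}$.
Throughout, $V$ is a $\gk$-vector space of dimension~$d<\infty$, and~$B$ is the symmetric
algebra of its dual~$V^{\vee}$. For a field~$E$ we let~$E(V)$ be the fraction field
of $E\otimes_{\gk}B$.
\end{emptythm}

\section{Preliminaries: Cycle modules and Galois extensions}
\label{PrelimSect}

\noindent
In this section and the next, $\khar\gk$ is arbitrary and~$G$ is a finite subgroup
of~$\Gl(V)$.

\begin{emptythm}
\label{CycleMod}
{\bf Cycle modules.}
By a {\it valuation} of a field~$F$ we mean a discrete valuation~$v$ of rank one and of
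geometric type: it is trivial on~$\gk$, and its residue field~$\kappa(v)$ is finitely
generated over~$\gk$, of transcendence degree one less than~$F$. A cycle
module~$\CM_{\ast}$ is in particular a functor from~$\Fields_{\gk}$ to graded abelian
groups, with residue homomorphisms
$\partial_{v}:\CM_{n}(F)\to\CM_{n-1}(\kappa(v))$. We call $x\in\CM_{n}(F)$
{\it unramified at~$v$} if $\partial_{v}(x)=0$.

Let $F\subseteq F'$ be an extension, not necessarily finite, $v'$ a valuation of~$F'$,
and $x\in\CM_{n}(F)$. We quote from Rost~\cite[Def.\ 1.1 and Prop.\ 2.2]{Ro}:
\begin{itemize}
\item[{\bf (R3a)}]
If~$v'$ extends a valuation~$v$ of~$F$ with ramification index~$e$, then
$\partial_{v'}(x_{F'})=e\cdot\partial_{v}(x)_{\kappa(v')}$.
\item[{\bf (R3c)}]
If~$v'$ is trivial on~$F$, then~$x_{F'}$ is unramified at~$v'$.
\item[{\bf (H)}]
The map $\CM_{n}(F)\to\CM_{n}(F(t))$ is injective, and its image consists of the
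elements unramified at all maximal ideals of~$F[t]$.
\end{itemize}
A cycle module over~$\gk$ restricts to one over any $F\in\Fields_{\gk}$.
\end{emptythm}

\begin{emptythm}
\label{Unramified}
{\bf Unramified elements.}
We use (R3a) and (H) only through two consequences.
\begin{itemize}
\item[{\bf (U1)}]
Suppose that~$v'$ extends~$v$ with $e=1$, and that $\kappa(v')$ is purely transcendental
over~$\kappa(v)$, possibly equal to it. If~$x_{F'}$ is unramified at~$v'$, then~$x$ is
unramified at~$v$.
\item[{\bf (U2)}]
The map $\CM_{n}(F)\to\CM_{n}(F(t_{1},\ldots,t_{r}))$ is injective, and its image
contains every element unramified at all height one primes of $F[t_{1},\ldots,t_{r}]$.
\end{itemize}
Injectivity is clear from~(H), and together with~(R3a) it gives~(U1). An unramified
element as in~(U2) comes from $F(t_{1},\ldots,t_{r-1})$ by~(H). Its preimage is
unramified at the height one primes of $F[t_{1},\ldots,t_{r-1}]$ by~(U1), so~(U2)
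follows by induction on~$r$.
\end{emptythm}

\begin{emptythm}
\label{Galois}
{\bf Galois cohomology.}
The set $\HM^{1}(F,G)$ consists of the continuous homomorphisms from the absolute Galois
group of~$F$ to~$G$, up to conjugation. For a subgroup $H\subseteq G$, an
{\it $H$-field} is a field~$E$ on which~$H$ acts faithfully by $\gk$-automorphisms.
The inclusion $\Gal(E/E^{H})=H\subseteq G$ then defines a class
$$
[E,H]\,\in\,\HM^{1}(E^{H},G)\, ,
$$
which comes from $\HM^{1}(E^{H},H)$. Every class has this form: take for~$H$ the image
of a representing homomorphism and for~$E$ the fixed field of its kernel.

Let $H'\subseteq H$, and let $E\subseteq E'$ be an $H'$-equivariant embedding into an
$H'$-field. An automorphism acting on~$E'$ as $h\in H'$ also acts on~$E$ as~$h$.
Therefore
\begin{equation}
\label{BaseChangeEq}
[E,H]_{(E')^{H'}}\, =\,[E',H']\, .
\end{equation}
\end{emptythm}

\begin{emptythm}
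\label{NoName}
{\bf The no-name lemma.}
{\it
Let~$E$ be an $H$-field, and let~$H$ act on~$E(V)$ through both~$E$ and~$V$.
Then~$E(V)^{H}$ is purely transcendental over~$E^{H}$.
}

\smallbreak

This is a form of Hilbert's Theorem~90. If an $E$-linear form~$\varphi$ on
$E\otimes_{\gk}V^{\vee}$ kills all $H$-invariant vectors, then
$\sum_{h\in H}h(c)\varphi(hu)=\varphi\big(\sum_{h\in H}h(cu)\big)=0$ for all $c\in E$ and
all vectors~$u$. Independence of characters gives $\varphi=0$. Thus
$E\otimes_{\gk}V^{\vee}$ has a basis $t_{1},\ldots,t_{d}$ of invariant vectors, and
$E(V)^{H}=E(t_{1},\ldots,t_{d})^{H}=E^{H}(t_{1},\ldots,t_{d})$.
\end{emptythm}

\begin{emptythm}
\label{Decomposition}
{\bf Decomposition groups.}
{\it
Let~$P$ be a prime ideal of~$B$ with stabilizer $D\subseteq G$, and let $R\subseteq R'$
be the local rings of~$B^{G}$ and~$B^{D}$ at the primes below~$P$. Then~$R$ and~$R'$
have the same residue field, and the maximal ideal of~$R$ generates that of~$R'$.
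}

\smallbreak

This is a general fact on finite groups acting on rings, see
\cite[Chap.\ V, \S 2, no.\ 2, Prop.\ 4]{AC} or \cite[Exp.\ V, Prop.\ 2.2]{SGA}.
\end{emptythm}

\section{Invariants in cycle modules}
\label{InvSect}

\begin{emptythm}
\label{GenericValue}
{\bf The generic value.}
Let $a:\HM^{1}(\, -\, ,G)\to\CM_{n}(\, -\, )$ be a cohomological invariant. We say
that~$a$ {\it vanishes on} a subgroup~$H$ if its restriction to~$H$, that is, its
composite with $\HM^{1}(\, -\, ,H)\to\HM^{1}(\, -\, ,G)$, is zero. We write $a(E,H)$ for
the value of~$a$ at~$[E,H]$, and put
$$
L\, :=\,\gk(V)\, ,\qquad K\, :=\, L^{G}\, ,\qquad \xi\, :=\, a(L,G)\,\in\,\CM_{n}(K)\, .
$$
For an $H$-field~$E$ we apply~(\ref{BaseChangeEq}) to the two embeddings
$E\subseteq E(V)\supseteq L$. This gives the identity on which the proof rests:
\begin{equation}
\label{KeyEq}
a(E,H)_{E(V)^{H}}\; =\; a(E(V),H)\; =\;\xi_{E(V)^{H}}\, .
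\end{equation}
(If $E=L$, the two embeddings are different. They come from the two projections
$V\oplus V\to V$.)
\end{emptythm}

\begin{emptythm}
\label{GenericThm}
{\bf Theorem.}
{\it
With this notation the following holds.
\begin{itemize}
\item[(i)]
If $\xi=0$, then $a=0$.
\item[(ii)]
Let~$w$ be an $H$-invariant valuation of an $H$-field~$E$, such that~$H$ acts faithfully
on~$\kappa(w)$. Then $a(E,H)$ is unramified at the restriction~$v$ of~$w$ to~$E^{H}$.
\end{itemize}
}

\begin{proof}
(i) The map $\CM_{n}(E^{H})\to\CM_{n}(E(V)^{H})$ is injective by~\ref{NoName} and~(U2).
So~(\ref{KeyEq}) gives $a(E,H)=0$ for all~$H$ and~$E$.

\smallbreak

(ii) Put $\kappa=\kappa(w)$. We have $\kappa(v)\subseteq\kappa^{H}$ and
$[\kappa:\kappa^{H}]=|H|=[E:E^{H}]$. The fundamental inequality $ef\leq[E:E^{H}]$
therefore forces $e(w|v)=1$ and $\kappa(v)=\kappa^{H}$.

Let~$w'$ be the Gauss extension of~$w$ to~$E(V)$. This is the $\pi$-adic valuation of
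the polynomial ring $\mathcal{O}_{w}\otimes_{\gk}B$, where~$\pi$ is a uniformizer of the
valuation ring~$\mathcal{O}_{w}$. It is $H$-invariant, has residue field~$\kappa(V)$,
and is trivial on~$L$. Let~$v'$ be its restriction to~$E(V)^{H}$. The previous
paragraph, applied to~$w'$, gives $e(w'|v')=1$ and $\kappa(v')=\kappa(V)^{H}$.
Hence~$v'$ extends~$v$ with $e=1$, and~$\kappa(v')$ is purely transcendental
over~$\kappa(v)$ by~\ref{NoName}.

Since~$v'$ is trivial on~$K$, the right hand side of~(\ref{KeyEq}) is unramified at~$v'$
by~(R3c). Now~(U1) shows that $a(E,H)$ is unramified at~$v$.
\end{proof}

We call a hyperplane of~$V$ a {\it mirror} of~$G$ if some element $g\neq\id$ of~$G$ fixes
it pointwise. The {\it stabilizer} of a mirror~$N$ is $\{g\in G\mid gN=N\}$.
\end{emptythm}

\begin{emptythm}
\label{MirrorCor}
{\bf Corollary.}
{\it
Suppose that~$B^{G}$ is a polynomial algebra over~$\gk$. If~$a$ vanishes on the trivial
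subgroup and on the stabilizer of every mirror, then $a=0$.
}

\begin{proof}
We show that~$\xi$ is unramified at every height one prime~$Q$ of~$B^{G}$. Choose a
prime~$P$ of~$B$ above~$Q$. It has height one; let~$w$ be the corresponding valuation
of~$L$, and~$D$ the stabilizer of~$P$. By~\ref{Decomposition} and~(U1) it suffices to
show that $\xi_{L^{D}}=a(L,D)$ is unramified at the valuation of~$L^{D}$ below~$w$.
If~$D$ acts faithfully on~$\kappa(w)$, this is Theorem~\ref{GenericThm}~(ii).

Otherwise some $g\neq\id$ in~$D$ acts trivially on~$B/P$. Then~$P$ contains the linear
forms $\lambda\circ(g-\id)$ for all $\lambda\in V^{\vee}$. One of them, say~$p$, is not
zero, and so $P=pB$. All these forms are thus multiples of~$p$, which means that~$g$
fixes $\Ker p$ pointwise. Hence~$D$ is the stabilizer of the mirror~$\Ker p$, and
$a(L,D)=0$ by assumption.

By~(U2) we now have $\xi=c_{K}$ for some $c\in\CM_{n}(\gk)$. As
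$c_{L}=a(L,\{\id\})=0$ and~$L$ is purely transcendental over~$\gk$, we get $c=0$.
So $\xi=0$, and $a=0$ by Theorem~\ref{GenericThm}~(i).
\end{proof}
\end{emptythm}

\section{The splitting principle}
\label{SplitSect}

\begin{emptythm}
\label{Reflections}
{\bf Reflections and cubes.}
From now on $\khar\gk\neq 2$, and~$b$ is a regular symmetric bilinear form on~$V$. The
{\it reflections} in $\Orth(V,b)$ are the maps
$$
s_{\alpha}\, :\; x\,\longmapsto\, x-\frac{2b(x,\alpha)}{b(\alpha,\alpha)}\,\alpha\, ,
\qquad b(\alpha,\alpha)\neq 0\, .
$$
As in~\cite{Se}, a {\it cube} of a finite group $W\subset\Orth(V,b)$ is a subgroup
generated by a set, possibly empty, of commuting reflections. The cubes are exactly the
elementary abelian $2$-subgroups generated by reflections. For $\alpha\in V$ we put
$W_{\alpha}:=\{g\in W\mid g\alpha=\alpha\}$.
\end{emptythm}

\begin{emptythm}
\label{Chevalley}
{\bf Theorem (Chevalley-Shephard-Todd).}
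{\it
If a finite group $W\subset\Orth(V,b)$ is generated by reflections and~$|W|$ is
invertible in~$\gk$, then~$B^{W}$ is a polynomial algebra.
}

\smallbreak

\noindent
See~\cite[Chap.\ V, \S 5, Thms.\ 3 and 4]{LIE}.
\end{emptythm}

\begin{emptythm}
\label{StabLem}
{\bf Lemma.}
{\it
Let $W\subset\Orth(V,b)$ be a finite group and $0\neq\alpha\in V$.
\begin{itemize}
\item[(i)]
If $s\in W\setminus\{\id\}$ fixes~$\alpha^{\perp}$ pointwise, then
$b(\alpha,\alpha)\neq 0$ and $s=s_{\alpha}$. The stabilizer of the
mirror~$\alpha^{\perp}$ is $\langle s\rangle\times W_{\alpha}$.
\item[(ii)]
If~$B^{W}$ is a polynomial algebra, so is~$B^{W_{\alpha}}$.
\end{itemize}
}

\begin{proof}
(i) The image of $s-\id$ is orthogonal to its kernel~$\alpha^{\perp}$, so
$s(x)=x+c\, b(x,\alpha)\alpha$ with $c\neq 0$. The equation $b(sx,sx)=b(x,x)$ gives
$c\, b(\alpha,\alpha)=-2$, which proves the first assertion. An isometry
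stabilizes~$\alpha^{\perp}$ if and only if it stabilizes the anisotropic
line~$\gk\alpha$, that is, sends~$\alpha$ to~$\pm\alpha$. The second assertion follows,
as $s\alpha=-\alpha$ and $gsg^{-1}=s_{g\alpha}=s$ for $g\in W_{\alpha}$.

\smallbreak

(ii) Let $P\subset B$ be the maximal ideal of the point~$\alpha$. Its stabilizer
is~$W_{\alpha}$. Put $A=B^{W_{\alpha}}$ and $\mathfrak{m}=P\cap A$. The ideal
$P\cap B^{W}$ defines a rational point of an affine $d$-space and so has~$d$ generators.
Hence $\dim_{\gk}\mathfrak{m}/\mathfrak{m}^{2}\leq d$ by~\ref{Decomposition}.
Translation by~$\alpha$ commutes with~$W_{\alpha}$, so it induces an automorphism
of~$A$, and this carries~$\mathfrak{m}$ to the ideal~$A_{+}$ of invariants without
constant term. Thus $\dim_{\gk}A_{+}/A_{+}^{2}\leq d$, and the graded algebra~$A$ is
generated by~$d$ elements. They are algebraically independent because~$A$ has
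transcendence degree~$d$.
\end{proof}

By Theorem~\ref{Chevalley} the next statement contains the theorem of the introduction.
\end{emptythm}

\begin{emptythm}
\label{MainThm}
{\bf Theorem.}
{\it
Let $W\subset\Orth(V,b)$ be a finite group such that~$B^{W}$ is a polynomial algebra,
and let~$\CM_{\ast}$ be a cycle module over~$\gk$. An invariant
$a:\HM^{1}(\, -\, ,W)\to\CM_{n}(\, -\, )$ is zero if and only if it vanishes on all cubes
of~$W$.
}
\end{emptythm}

\begin{emptythm}
\label{MainProof}
{\bf Proof of Theorem~\ref{MainThm}.}
Let~$a$ vanish on all cubes, and so in particular on the trivial subgroup. We prove
$a=0$ by induction on~$|W|$, for all base fields at once. By Corollary~\ref{MirrorCor}
and Lemma~\ref{StabLem}~(i) it is enough to show that~$a$ vanishes on
$\langle s\rangle\times W_{\alpha}$ for each reflection $s=s_{\alpha}$ in~$W$. (For
$|W|=1$ there is no such reflection, and this starts the induction.) So let
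$F\in\Fields_{\gk}$ and
$$
(x,y)\,\in\,\HM^{1}(F,\langle s\rangle)\times\HM^{1}(F,W_{\alpha})\, =\,
\HM^{1}(F,\langle s\rangle\times W_{\alpha})\, .
$$
Keeping~$x$ fixed we obtain an invariant~$a'$ of~$W_{\alpha}$ over the base field~$F$:
$$
a'(z)\, :=\, a(x_{F'},z)\qquad\mbox{for $F'\in\Fields_{F}$ and
$z\in\HM^{1}(F',W_{\alpha})$.}
$$
Regard~$W_{\alpha}$ as a group of isometries of $F\otimes_{\gk}V$. It is smaller
than~$W$, and its ring of invariants $F\otimes_{\gk}B^{W_{\alpha}}$ is polynomial by
Lemma~\ref{StabLem}~(ii). Its reflections are the same over~$F$ as over~$\gk$, by
Lemma~\ref{StabLem}~(i). If~$C$ is a cube of~$W_{\alpha}$, then
$\langle s\rangle\times C$ is a cube of~$W$, so~$a'$ vanishes on~$C$. By induction
$a'=0$, and therefore $a(x,y)=a'(y)=0$.
\qed
\end{emptythm}

\begin{emptythm}
\label{MainCor}
{\bf Corollary.}
{\it
For~$W$ as in Theorem~\ref{MainThm}, let $C_{1},\ldots,C_{r}$ represent the conjugacy
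classes of maximal cubes. Then an invariant of~$W$ with values in a cycle module is
determined by its restrictions to $C_{1},\ldots,C_{r}$.
}

\begin{proof}
Every cube lies in a conjugate of some~$C_{i}$, and conjugate homomorphisms define the
same class in $\HM^{1}(F,W)$. Apply the theorem to the difference of two invariants.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{Remarks}
{\bf Remarks.}
(i) Theorem~\ref{MainThm} allows $\khar\gk$ to divide~$|W|$. For instance it applies to
the Weyl groups of types $A$, $B$ and~$D$, acting by signed permutations, in every odd
characteristic; compare~\cite{Se}.

\smallbreak

(ii) Gille and Hirsch ask in~\cite[4.11~(ii)]{GH} whether the invariants of a
pseudo-reflection group of order prime to the characteristic are detected on the abelian
subgroups generated by pseudo-reflections. They are not. Let $\gk=\C$, and let
$G\subset\Gl_{2}(\C)$ be generated by
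$$
X=\begin{pmatrix}0&1\\ 1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\ 0&-1\end{pmatrix}.
$$
This group consists of the~$16$ products of a power of~$i$ with one of $\id,X,Y,Z$. Its
pseudo-reflections are $\pm X$, $\pm Y$, $\pm Z$. As $X,Y,Z$ anticommute, an abelian
subgroup generated by pseudo-reflections lies in $\langle\pm X\rangle$,
$\langle\pm Y\rangle$ or $\langle\pm Z\rangle$.

In the coordinates $x,y$ the group~$G$ acts on $f=xy$ and $g=x^{2}-y^{2}$ by characters
$\chi,\psi:G\to\{\pm 1\}$. These induce maps
$\chi_{\ast},\psi_{\ast}:\HM^{1}(F,G)\to F^{\times}/F^{\times 2}$, and we set
$$
a(T)\, :=\,\{\chi_{\ast}T,\psi_{\ast}T\}\,\in\,\MK_{2}(F)/2\, .
$$
The character~$\chi$ is trivial on $\pm X,\pm Y$, and~$\psi$ is trivial on~$\pm Z$, so~$a$
vanishes on the three subgroups. On the other hand $x^{4}-gx^{2}-f^{2}=0$ and $y=f/x$
give $[\C(x,y):\C(f^{2},g^{2})]\leq 16$. Hence~$K$ is the rational function field
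$\C(f^{2},g^{2})$. The generic value $\xi=\{f^{2},g^{2}\}$ has the non zero
residue~$\{g^{2}\}$ at $f^{2}=0$, so $a\neq 0$.
\end{emptythm}

\section{The splitting principle for Witt and Milnor-Witt $K$-theory invariants}
\label{WittSect}

\begin{emptythm}
\label{Witt}
{\bf Witt groups.}
Let~$\W(F)$ be the Witt ring of~$F$ and $\FdI^{n}(F)$ the $n$th power of its fundamental
ideal, equal to~$\W(F)$ for $n\leq 0$. For a valuation~$v$ with uniformizer~$\pi$, the
second residue map $\W(F)\to\W(\kappa(v))$ sends $\langle u\rangle$ to~$0$ and
$\langle u\pi\rangle$ to~$\langle\bar{u}\rangle$ for each unit~$u$. Its kernel does not
depend on~$\pi$, and we call the elements of the kernel unramified at~$v$. These formulas
give~(R3c), and also~(R3a) for $e=1$ if the same uniformizer is used in both fields.
Property~(H) is part of Milnor's exact sequence~\cite[Thm.\ 5.3]{Mi}. Hence~(U1)
and~(U2) hold for Witt groups.
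\end{emptythm}

\begin{emptythm}
\label{MilnorWitt}
{\bf Milnor-Witt $K$-groups.}
By Morel~\cite{Mo}, $\MWK_{n}(F)$ is the fiber product of $\MK_{n}(F)$ and $\FdI^{n}(F)$
over $\FdI^{n}(F)/\FdI^{n+1}(F)$. In particular~$\MWK_{n}$ is a subfunctor of
$\MK_{n}\times\W$. We thus also recover~\cite[Thms.\ 5.3 and 5.5]{GH}.
\end{emptythm}

\begin{emptythm}
\label{WittThm}
{\bf Theorem.}
{\it
Let~$W$ be as in Theorem~\ref{MainThm}. An invariant of~$W$ with values in~$\FdI^{n}$ or
in~$\MWK_{n}$, defined on~$\Fields_{\gk}$ or on all field extensions of~$\gk$, is zero if
and only if it vanishes on all cubes of~$W$.
}

\begin{proof}
Every $W$-torsor is defined over a finitely generated extension of~$\gk$, so we may work
on~$\Fields_{\gk}$. The proof of Theorem~\ref{MainThm} used only (R3c), (U1) and~(U2). It
therefore applies to invariants with values in Witt groups, and so to those with values
in~$\FdI^{n}$. For~$\MWK_{n}$ apply this and Theorem~\ref{MainThm} to the two components
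of the invariant.
\end{proof}
\end{emptythm}

\end{document}
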